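\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\newcommand{\OF}{\mathfrak o}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\SSp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Gp}{\Gamma^{\mathrm{para}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
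\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nrd}{nrd}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Theta series for paramodular newforms]{Theta series for the paramodular newforms\\ attached to Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a real quadratic field and let $\pi_0$ be a Hilbert newform over $E$ with trivial central character that is not Galois invariant. We give a finite formula for every Fourier coefficient of the Siegel paramodular newform attached to $\pi_0$, and we express the Petersson norm of this series exactly as a value of the Asai $L$-function. The weight and level of $\pi_0$ and the discriminant of $E$ are arbitrary. We also determine which paramodular newforms are given by these series.
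\end{abstract}
\maketitle

\section{Introduction}

Johnson-Leung and Roberts \cite{JR} proved that a Hilbert newform of weight $(2,2n+2)$ over a real quadratic field, with trivial character and not Galois invariant, has the same $L$-function as a Siegel paramodular newform of weight $n+2$. Their form is a vector in an abstractly constructed representation, so the proof gives neither its Fourier coefficients nor a way to normalize it. The explicit theta series of Yoshida \cite{Y} belong to Siegel congruence subgroups and not to paramodular groups. Hsieh and Namikawa \cite{HN} computed their norms, and so decided their non-vanishing, for certain square-free levels prime to the discriminant. For the paramodular lift the closest result is that of Johnson-Leung and Rupert \cite{JRu}. They found local Schwartz functions that produce the local newform at every prime that is not wildly ramified. This excludes the prime $2$ whenever the discriminant is even.

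Here we write down the global newform for every real quadratic field, every level and every weight, and we compute its norm. Let $E$ have discriminant $d$, ring of integers $\OO_E$ and quadratic character $\chi$, and let $\mathfrak N$ be a non-zero ideal of $\OO_E$. Let $\cC$ be the finite set of ideal classes, modulo ideals of $E$, of an Eichler order of level $\mathfrak N$ in the totally definite quaternion algebra over $E$ of discriminant $(1)$. In section 2 we attach the following data to a representative $h$ of each class:
\begin{itemize}
\item an even lattice $L_h$ of discriminant $d$ in the Hamilton quaternions $\HH$, and a sublattice $L_h'$;
\item genus characters $\epsilon_h:L_h\to\{0,\pm1\}$ and $\epsilon'_h:L'_h\to\{0,\pm1\}$;
\item the order $e(h)$ of a finite group of automorphisms of these data.
\end{itemize}
The Jacquet--Langlands transfer of a Hilbert newform of level $\mathfrak N$ is a function $f$ whose values $f(h)$ are pluriharmonic polynomials on $\HH^2$. In weight $(2,2)$ they are constants.

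\begin{maintheorem}
Let $\pi_0$ be a cuspidal automorphic representation of $\GL(2,\A_E)$ with trivial central character and level $\mathfrak N$, whose archimedean components are discrete series of weights $k_1\ge k_2\ge2$. Assume that $\pi_0$ is not Galois invariant, and let $f$ be its quaternionic newform. Put
$$
N=d^2\Norm(\mathfrak N),\qquad k=\frac{k_1-k_2}2+2,\qquad j=k_2-2 .
$$
For $T=\mat{n}{r/2}{r/2}{Nm}$ with $n,r,m\in\Z$ define
\begin{equation}\label{fourier}
a(T)=\sum_{h\in\cC}\frac1{e(h)}\sum_{\substack{x\in L_h,\ y\in L_h'\\ |x|^2=dn,\ \tr(x\bar y)=r,\ |y|^2=Nm/d}}\epsilon_h(x)\,\epsilon'_h(y)\,f(h)\big(x/\sqrt d,\sqrt d\,y\big),
\end{equation}
and let $F(Z)=\sum_Ta(T)e^{2\pi i\tr(TZ)}$.
\begin{enumerate}
\item The function $F$ is a non-zero cuspidal paramodular newform of weight $\det^k\otimes\mathrm{Sym}^j$ and level $N$. It is an eigenform at every prime $p$, and $L_p(s,F)=L_p(s,\pi_0)$. Its Atkin--Lehner eigenvalue at $p$ is $\varepsilon_p=\chi_p(-1)\prod_{w|p}\varepsilon(1/2,\pi_{0,w})$. If $L_p(s,\pi_0)^{-1}=1-b_1p^{-s}+b_2p^{-2s}-\cdots$, then its Hecke eigenvalues are
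$$
\lambda_p=\begin{cases}p^{3/2}b_1-\varepsilon_p&\text{if }\val_p(N)=1,\\ p^{3/2}b_1&\text{otherwise,}\end{cases}
\qquad
\mu_p=\begin{cases}p^2(b_2-1)-1&\text{if }p\nmid N,\\ p^2(b_2-1)&\text{if }p\mid N.\end{cases}
$$
\item Write $L(s,\pi_0)=\sum_{\mathfrak a}c(\mathfrak a)\Norm(\mathfrak a)^{-s}$, and let $D(s)$ be the continuation of the Asai series $\sum_{(m,d)=1}c(m\OO_E)m^{-s}$. Then
\begin{equation}\label{norm}
\frac{\langle F,F\rangle}{\langle f,f\rangle}=\frac{d\,(k-2)!\,(k+j-1)!}{12\,(4\pi)^{k_1-1}}\ \prod_{p\mid N}(1-p^{-2})\cdot D(1).
\end{equation}
\item The form $F$ has the following two properties: \textup{(a)} $\lambda_p=0$ for almost all $p$ inert in $E$; \textup{(b)} its partial degree five $L$-function twisted by $\chi$ has a pole at $s=1$. Conversely, every cuspidal paramodular new eigenform with $k\ge3$ that satisfies \textup{(a)}, or with $k=2$ that satisfies \textup{(a)} and \textup{(b)}, is one of the series $F$. It determines $\pi_0$ up to Galois conjugation.
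\end{enumerate}
\end{maintheorem}

For $k_2=2$ the existence of some newform with the invariants in (i) is the theorem of \cite{JR}. Existence in the other weights also follows from \cite{R}, and we take the local invariants from \cite{JR}. The new assertions are that this newform is the series \eqref{fourier} and that its norm is \eqref{norm}. Part (iii) combines (i) with known results on functoriality, and it solves the basis problem for these forms. It is the only part that depends on Arthur's classification.

For example, let $C$ be an elliptic curve over $E$ that is not isogenous to its conjugate. It is modular by \cite{FLS}, and $f$ can be chosen with integer values. Then \eqref{fourier} gives the weight two paramodular form of the Weil restriction of $C$ by counting pairs of lattice vectors with signs. For the weight three form of level $2^23^25^4$ attached in \cite{JR} to the Consani--Scholten quintic, \eqref{norm} reads $\langle F,F\rangle=D(1)\langle f,f\rangle/(120\pi^3)$. We do not determine the primes modulo which $F$ vanishes.

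Section 2 contains the construction, and section 3 proves the theorem from two local propositions. The first, in section 4, is the paramodular invariance of a Schwartz function that is defined in the same way in all residue characteristics. The second, in section 5, evaluates the local integral of the Rallis inner product formula for every conductor by a computation on the Bruhat--Tits tree. Both hold over any $p$-adic field.

\section{Notation and Definitions}

All $L$-functions are normalized to have center $1/2$. We write $\sigma$ for the non-trivial automorphism of $E$, $\Norm$ for norms, and $\lambda$ for the multiplier of a similitude.

\subsection*{Siegel modular forms}
We define $\GSp(4)$ with respect to $\mat{}{1_2}{-1_2}{}$. Let $K$ be a non-archimedean local field of characteristic zero, with ring of integers $\OF$, prime ideal $\p$ and residue field of order $q$. The group $\Gp(\p^n)$ consists of the elements of $\GSp(4,K)$ with unit multiplier that lie in
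$$
\begin{bmatrix}\OF&\p^n&\OF&\OF\\ \OF&\OF&\OF&\p^{-n}\\ \OF&\p^n&\OF&\OF\\ \p^n&\p^n&\p^n&\OF\end{bmatrix}.
$$
The group $\Gp(N)$ consists of the elements of $\SSp(4,\Q)$ that lie in $\Gp(p^{\val_p(N)})$ for all $p$.

Let $W_j$ be the space of homogeneous polynomials of degree $j$ in $t_1,t_2$. We let $\GL(2,\C)$ act by $(\rho(A)R)(t_1,t_2)=\det(A)^kR((t_1,t_2)A)$, and we use the $\mathrm U(2)$-invariant norm with $\|t_1^j\|=1$. A paramodular form of weight $\rho$ is a holomorphic function $F:\mathfrak H_2\to W_j$ with $F(\gamma\langle Z\rangle)=\rho(CZ+D)F(Z)$ for $\gamma=\mat ABCD\in\Gp(N)$. With $Z=[x_{ab}+iy_{ab}]$ and $Y=[y_{ab}]$ we put
$$
\langle F,F\rangle=\int_{\Gp(N)\backslash\mathfrak H_2}\|\rho(Y^{1/2})F(Z)\|^2\det(Y)^{-3}\prod_{a\le b}dx_{ab}\,dy_{ab}.
$$
Siegel's volume formula and the index calculations in \cite[\S3.3]{RS} give
\begin{equation}\label{volume}
\vol(\Gp(N)\backslash\mathfrak H_2)=\frac{\pi^3}{270}N^2\prod_{p\mid N}(1+p^{-2}).
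\end{equation}
The numbers $\lambda_p$, $\mu_p$ and $\varepsilon_p$ are the eigenvalues of the operators $T_{0,1}$ and $T_{1,0}$ and of the Atkin--Lehner element of \cite{RS} on the adelic form attached to $F$, as in \cite{JR}. The factor $L_p(s,F)$ is the degree four factor of the local representation at $p$.

\subsection*{The local data}
Let $\cE$ be a quadratic \'etale algebra over $K$, with conjugation $z\mapsto\bar z$, ring of integers $\OO$ and character $\chi$. Let $\delta$ generate its discriminant ideal, which is the conductor of $\chi$. Write $g^*={}^t\bar g$, fix $u\in\OF^\times$, and put
$$
\cX=\Big\{x=\mat ab{\bar b}c: a,c\in K,\ b\in\cE\Big\},\qquad Q(x)=u\delta^{-1}\det x,\qquad L=\cX\cap\mathrm M(2,\OO).
$$
The group $\GSO(\cX)$ consists of the maps $[t,g]:x\mapsto t^{-1}gxg^*$ with $t\in K^\times$ and $g\in\GL(2,\cE)$. We have $\lambda([t,g])=t^{-2}\Norm(\det g)$ and $\GSO(\cX)/K^\times=\PGL(2,\cE)$.

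If $\cE$ is split or unramified, let $\epsilon$ be the characteristic function of $L$. If $\cE$ is ramified, define the \emph{genus character}
$$
\epsilon(x)=\begin{cases}\chi(v^*xv)&\text{if $x\in L$, $\det x\in\delta\OF$, and $v\in\OO^2$ is such that $v^*xv\in\OF^\times$,}\\0&\text{if $x\notin L$, or $\det x\notin\delta\OF$, or there is no such $v$.}\end{cases}
$$
This does not depend on $v$. Indeed, after a change of basis we may assume that $a$ is a unit, and then $a\,v^*xv=\Norm(av_1+bv_2)+\det(x)\Norm(v_2)$, so that $\chi(v^*xv)=\chi(a)$. If $\det x\in\delta\OF$ and neither $a$ nor $c$ is a unit, then $b$ is not a unit and $\epsilon(x)=0$. In all cases
\begin{equation}\label{epsinv}
\epsilon([t,g]x)=\chi(t)\epsilon(x)\qquad\text{for }t\in\OF^\times,\ g\in\GL(2,\OO).
\end{equation}
Given an ideal $\n=\varpi_\n\OO$ of finite index in $\OO$, put $w=[1,\diag(1,\varpi_\n)]$ and
$$
\varphi(x,y)=\epsilon(x)\,\epsilon(\delta^{-1}w^{-1}y),\qquad U=[\OF^\times,\Gamma_0(\n)],\qquad U^1=U\cap\SO(\cX).
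$$
By \eqref{epsinv} the function $\varphi\in\mathcal S(\cX^2)$ is $U$-invariant. We have $\lambda(U)=\Norm(\OO^\times)$.

Characters of this kind were used for Hilbert modular surfaces by Bruinier and Yang \cite{BY}, and the $\SL(2,\Z)$-invariants of finite Weil representations are described in general in \cite{MS}. Pairs of lattices are used to obtain paramodular invariance in \cite{BS} and \cite{JRu}, and the Schwartz function of \cite{JRu} at tamely ramified primes also involves $\chi$.

\subsection*{The global data}
Let $B_0$ be the quaternion algebra over $\Q$ ramified at $\infty$ and at one chosen prime dividing $d$. Then $B=B_0\otimes E$ is totally definite and split at all finite places. Let $\dagger$ be the composition of $\sigma$ with the main involution, and put
$$
X=\{x\in B:x^\dagger=x\},\qquad Q=d^{-1}\nrd .
$$
This is a positive definite quaternary space over $\Q$ of discriminant $d$. The group $H=\GSO(X)$ consists of the maps $x\mapsto t^{-1}gxg^\dagger$, and $H$ modulo its center is $B^\times/E^\times$.

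For each $p$, an identification $B_p=\mathrm M(2,E_p)$ gives $x^\dagger=A_px^*A_p^{-1}$ with $A_p$ Hermitian. We can arrange that $A_p\in\GL(2,\OO_{E,p})$. For $p\nmid d$, use a splitting of $B_0$ that takes a fixed maximal order to $\mathrm M(2,\Z_p)$; then $A_p=\sqrt d\mat{}{1}{-1}{}$. For $p\mid d$, diagonalize $A_p$ and scale its entries by norms. The map $x\mapsto xA_p$ now identifies $X_p$ with the local space $\cX$, with $\delta=d$ and $u=\det A_p^{-1}$, compatibly with the actions of $B_p^\times$. Taking $\n=\mathfrak N_p$ and forming products over $p$, we obtain $\widehat L$, $\epsilon$, $w$, $\varphi$ and $U$ over the finite adeles $\A_f$.

Put $\cC=H(\Q)\backslash H(\A_f)/U$ and $e(h)=\#(H(\Q)\cap hUh^{-1})$. Let $\nu(h)$ be the positive rational number with $\lambda(h)\in\nu(h)\widehat\Z^\times$. Define
$$
L_h=X\cap h\widehat L,\qquad L'_h=X\cap hw\widehat L,\qquad \epsilon_h(x)=\epsilon(h^{-1}x),\qquad\epsilon'_h(y)=\epsilon(w^{-1}h^{-1}y).
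$$
The real place of weight $k_1$ gives an embedding $\iota:B\to\HH$. In \eqref{fourier} both lattices are placed in $\HH$ by $\nu(h)^{-1/2}\iota$. Elsewhere we identify $(X_\R,Q)$ with $\HH$ by the isometry $d^{-1/2}\iota$.

\subsection*{The weight}
Let $\HH$ act on $\C^2$, with the unit quaternions acting as $\mathrm{SU}(2)$. For $v,v'\in\C^2$ define $P_{v,v'}:\HH^2\to W_j$ by
$$
P_{v,v'}(x,y)=\det(\bar xv,\bar yv)^{k-2}\det(t_1\bar xv+t_2\bar yv,\,v')^j ,
$$
and let $V$ be the span of these polynomials. They are pluriharmonic, because they are holomorphic in $\bar xv$ and $\bar yv$, and $x\mapsto\bar xv$ is an isometry $\HH\to\C^2$ when $\|v\|=1$. They satisfy $P((x,y)A)=\det(A)^{-2}\rho({}^tA)P(x,y)$. The rotation $x\mapsto g_1x\bar g_2$ sends $P_{v,v'}$ to $P_{g_1v,g_2v'}$, so $V\cong\mathrm{Sym}^{k_1-2}\otimes\mathrm{Sym}^{k_2-2}$. We give $V$ the invariant norm with $\|P_{v,v'}\|=1$ for unit vectors $v,v'$. A real similitude is a positive multiple of an isometry, and it acts on polynomials through that isometry.

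Consider the functions $f:H(\A_f)\to V$ with $f(\gamma hu)=\gamma f(h)$ for $\gamma\in H(\Q)$ and $u\in U$, with the inner product
$$
\langle f_1,f_2\rangle=\sum_{h\in\cC}e(h)^{-1}\langle f_1(h),f_2(h)\rangle .
$$
By the Jacquet--Langlands correspondence and the theory of newforms, those belonging to $\pi_0$ form a line. The \emph{quaternionic newform} is any non-zero $f$ on this line.

\section{Proof of the Main Theorem}

Let $S$ be the set of primes dividing $N$; it is not empty. Let $\omega$ be the Weil representation for the standard character of $\A/\Q$. We use four known results.

\smallskip
(A) The representation $\pi_0$ is tempered \cite{Bl}. The theta lifts of $\pi_{0,p}$ to $\GSp(4,\Q_p)$ belong to the tempered $L$-packet whose parameter is induced from that of $\pi_{0,p}$ (\cite[\S8]{R}, \cite[\S3]{JR}). This packet has one generic member. It has paramodular level $\val_p(N)$ and the invariants listed in (i) \cite[Proposition 4.2]{JR}. A tempered representation with a non-zero paramodular vector is generic, and at the minimal level this vector is unique up to scalars \cite[Theorems 7.5.1 and 7.5.2]{RS}.

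\smallskip
(B) For a unitary cuspidal representation $\pi$ of $\GL(2,\A_E)$ unramified outside $S$ we have
$$
L^S(s,\pi\times\pi^\sigma)=L^S(s,\As\,\pi)\,L^S(s,\As\,\pi\otimes\chi).
$$
Neither factor on the right vanishes at $s=1$ \cite[Theorem 5.1]{Sh}. The left side has at most a simple pole there, and has one only if $\pi^\sigma\cong\pi^\vee$. In particular $L^S(s,\As\,\pi_0)$, which equals $\zeta^S(2s)\sum_{(m,N)=1}c(m\OO_E)m^{-s}$, is holomorphic and non-zero at $s=1$.

\smallskip
(C) Let $\tau$ be an irreducible automorphic representation of $\Or(X)(\A)$ whose theta lifts to the trivial group and to $\SL(2)$ vanish. Then its lift to $\SSp(4)$ is cuspidal. Suppose that $\tau$ is tempered at $S$, that all data are unramified outside $S$, and that $L^S(s,\tau)$ is holomorphic at $s=1$. The Rallis inner product formula of Gan, Qiu and Takeda \cite{GQT} states that
$$
\langle\theta(\phi_1,f_1),\theta(\phi_2,f_2)\rangle=\frac{L^S(1,\tau)}{\zeta^S(2)\zeta^S(4)}\int_{\Or(X)(\R\times\Q_S)}\langle\omega(a)\phi_1,\phi_2\rangle\langle\tau(a)f_1,f_2\rangle\,da,
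$$
and the integral converges absolutely. Here $\SSp(4,\A)$ and $X(\A)^2$ carry Tamagawa measures. The measure on $\Or(X)(\A)$ is the product of $da$ with the measures that give volume one to the maximal compact subgroups outside $S$. Both sides are quadratic in $da$, so its normalization is free.

\smallskip
(D) Consider two quaternary spaces over $\Q_p$ with the same discriminant and different Hasse invariants. No irreducible representation of $\SSp(4,\Q_p)$ is a quotient of both Weil representations, since the dimensions of its first occurrences in the two Witt towers add up to at least $12$ \cite{KR}.

\subsection*{Decomposition into genera}
Let $Q[x,y]$ be the Gram matrix of $(x,y)$, with diagonal entries $Q(x)$ and $Q(y)$. For $h\in H(\A_f)$, $P\in V$ and $\nu=\nu(h)$ put
$$
\theta(h,P)(Z)=\sum_{x,y\in X}\varphi(h^{-1}x,h^{-1}y)\,P(\nu^{-1/2}x,\nu^{-1/2}y)\,e^{2\pi i\tr(Q[x,y]Z)/\nu}.
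$$
Then $\theta(\gamma hu,\gamma P)=\theta(h,P)$ for $\gamma\in H(\Q)$ and $u\in U$. Replacing $y$ by $dy$ shows that
$$
F=\sum_{h\in\cC}e(h)^{-1}\theta(h,f(h)).
$$
Let $\phi_P(x,y)=P(x,y)e^{-2\pi(Q(x)+Q(y))}$. Then $\theta(h,P)$ is the classical form of the theta function of the space $(X,Q/\nu)$ and the Schwartz function $\phi_P(\nu^{-1/2}\,\cdot)\otimes(\varphi\circ h^{-1})$. It has weight $\rho$ by \cite{KV}. At each prime, $h^{-1}$ carries $Q/\nu$ to a unit multiple of $Q$. Hence $\theta(h,P)$ is modular for $\Gp(N)$ by Proposition \ref{invariance}.

The map $h\mapsto\lambda(h)/\nu(h)$ from $\cC$ to $\widehat\Z^\times/\lambda(U)$ divides $\cC$ into fibers $\cC_i$, and accordingly $F=\sum_iF_i$. Choose $h_i$ in $\cC_i$ and put $\nu_i=\nu(h_i)$. Suppose that $h\in\cC_i$. Then $\nu(h)/\nu_i$ is everywhere locally a norm from $E$. It is therefore the norm of a totally positive element of $E$, and such an element is a reduced norm from $B$. Thus $h\in H(\Q)\SO(X)(\A_f)h_iU$. Since $\Q_{>0}\cap\widehat\Z^\times=1$, the map $a\mapsto ah_i$ is a bijection
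\begin{equation}\label{genus}
\SO(X)(\Q)\backslash\SO(X)(\A_f)/h_iU^1h_i^{-1}\longrightarrow\cC_i
\end{equation}
that preserves stabilizers. So $F_i$ is a theta lift from the space $(X,Q/\nu_i)$. If $i\ne i'$, then $\nu_i/\nu_{i'}$ fails to be a local norm at some $p\mid d$, and the two spaces have different Hasse invariants at $p$.

\subsection*{Passage to the orthogonal group}
For $p\notin S$, transposition of Hermitian matrices is an improper isometry $s_p$ that fixes $\varphi_p$ and normalizes $U_p$. Put $\tilde U=U\prod_{p\notin S}\{1,s_p\}$. Let $s\in\Or(X)(\Q)$ be the improper isometry $x\mapsto\sigma(x)$. Extend $f$ to $\tilde f:\GO(X)(\A_f)\to V+sV$ by
$$
\tilde f(\gamma hu)=\gamma f(h)\qquad\text{for }\gamma\in\GO(X)(\Q),\ h\in H(\A_f),\ u\in\tilde U,
$$
and by zero elsewhere. This is well defined, because a rational similitude that is proper at a prime in $S$ is proper. For the same reason, if $U_i=\Or(X)(\A_f)\cap h_i\tilde Uh_i^{-1}$, then the $(\Or(X)(\Q),U_i)$-double cosets that meet $\SO(X)(\A_f)$, and their stabilizers, are those of \eqref{genus}.

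Extend the norm of $V$ invariantly to $V+sV$, and choose an orthonormal basis $(P_l)$. Define automorphic forms $f_{il}$ on $\Or(X)(\A)$ by $a_\infty^{-1}\tilde f(a_fh_i)=\sum_lf_{il}(a)P_l$. Give $\Or(X)(\R)\times U_i$ volume one. The adelic form on $\SSp(4,\A)$ attached to $F_i$ is then
\begin{equation}\label{Phii}
\Phi_i=\sum_l\theta\big(\phi_{P_l}(\nu_i^{-1/2}\,\cdot)\otimes(\varphi\circ h_i^{-1}),\,f_{il}\big).
\end{equation}

The $f_{il}$ generate a finite sum of irreducible representations $\tau$. The local components of $\tau$ restrict to $\SO(X)$ as sums of constituents of $\pi_0$ and $\pi_0^\sigma$. Thus $\tau$ is tempered and $L^S(s,\tau)=L^S(s,\As\,\pi_0)$. In particular $\tau$ is non-trivial, so its lift to the trivial group vanishes. A non-zero lift to $\SL(2)$ would be cuspidal. The unramified correspondence \cite{Ra} would then give
$$
L^S(s,\tau)=\zeta^S(s)L^S(s,\mathrm{Ad}\,\pi'\otimes\chi)
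$$
for a cuspidal representation $\pi'$ of $\GL(2,\A)$. The last factor does not vanish at $s=1$, so this contradicts (B). Hence (C) applies to each $\tau$.

The formula in (C) also holds on the sum of the $\tau$. For non-isomorphic summands both sides vanish, the left side by Howe duality \cite{GT}, and for isomorphic summands the formula follows by polarization. The forms $F_i$ are cuspidal, and by (D) they are pairwise orthogonal.

\subsection*{The norm}
For $a\in\Or(X)(\Q_S)$ put $\xi(a)=\langle\varphi\circ a^{-1},\varphi\rangle/\langle\varphi,\varphi\rangle$. This function is constant on each orbit $\Omega$ of $U_S$ acting by conjugation on $\Or(X)(\Q_S)/U^1_S$. These orbits are finite, and $T_\Omega f(h)=\sum_{a\in\Omega}\tilde f(ha)$ is a right $U$-invariant function on $H(\A_f)$. Define $c_0$ by
$$
\|\phi_P\otimes\varphi\|^2=c_0\|P\|^2 .
$$
The Schwartz functions in \eqref{Phii} give the same constant, because the multiplier of $(\nu_i^{1/2},h_i)$ has adelic absolute value one.

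Apply (C) to \eqref{Phii}. The sum over $l$ of the tensor products of the Schwartz functions with the $f_{il}$ is invariant under $\Or(X)(\R)$, so the integration over that group has no effect. The remaining inner product on the orthogonal group is a sum over $\cC_i$. Summing over $i$ gives
\begin{equation}\label{rallis}
\frac{\langle F,F\rangle}{\vol(\Gp(N)\backslash\mathfrak H_2)}=c_0\,\frac{L^S(1,\As\,\pi_0)}{\zeta^S(2)\zeta^S(4)}\sum_\Omega\xi(\Omega)\langle T_\Omega f,f\rangle .
\end{equation}

There are three kinds of orbits. If $\Omega$ is proper at some primes of $S$ and improper at others, then $T_\Omega f=0$ by the definition of $\tilde f$. If it is improper at all primes of $S$, then
$$
\tilde f(ha)=s f\Big(s^{-1}ha\prod_{p\notin S}s_p\Big).
$$
This is a right translate of $h\mapsto sf(s^{-1}hs)$, which belongs to $\pi_0^\sigma$. Since $\pi_0^\sigma\not\cong\pi_0$, we get $\langle T_\Omega f,f\rangle=0$. The proper orbits contribute $\langle f,f\rangle\prod_{p\in S}Z_p$, where $Z_p$ is the local sum \eqref{Zdef}. By Proposition \ref{localZ} and (B),
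\begin{equation}\label{euler}
\frac{L^S(1,\As\,\pi_0)}{\zeta^S(2)}\prod_{p\in S}Z_p=D(1)\prod_{p\mid N,\ p\nmid d}(1-p^{-2})^2\ne0 .
\end{equation}

It remains to find $c_0$. Give $\widehat L$ volume one, and give $X_\R$ the measure for which $X\cap\widehat L$ has covolume one. The bilinear form $Q(x+y)-Q(x)-Q(y)$ has determinant $d^{-3}$ on this lattice. Therefore $\int e^{-4\pi Q(x)}dx=d^{3/2}/4$.

For unit vectors $v,v'$ and suitable unitary coordinates $\bar xv=(z_1,z_2)$, $\bar yv=(z'_1,z'_2)$ we have
$$
\|P_{v,v'}(x,y)\|^2=|z_1z_2'-z_2z_1'|^{2(k-2)}R^j,\qquad R=|z_1|^2+|z'_1|^2 .
$$
Suppose first that the four coordinates are independent standard complex Gaussian variables. For fixed $z_1,z_1'$ the determinant is complex Gaussian of variance $R$. Hence the mean of this expression is $(k-2)!$ times the mean of $R^{k+j-2}$, which is $(k+j-1)!$. Passing to the weight $e^{-4\pi(Q(x)+Q(y))}$ divides the mean by $(4\pi)^{2k+j-4}=(4\pi)^{k_1-2}$.

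By Lemma \ref{coefficient}, $\|\varphi\|^2=N^{-2}\|\epsilon\|^4=N^{-2}d^{-2}\prod_{p\mid d}(1-p^{-2})^2$. Altogether,
\begin{equation}\label{c0}
c_0=\frac{(k-2)!\,(k+j-1)!}{(4\pi)^{k_1-2}}\cdot\frac{d}{16N^2}\prod_{p\mid d}(1-p^{-2})^2 .
\end{equation}
Insert \eqref{volume}, \eqref{euler}, \eqref{c0} and $\zeta^S(4)=\frac{\pi^4}{90}\prod_{p\mid N}(1-p^{-4})$ in \eqref{rallis}. The result is \eqref{norm}. This proves (ii) and shows that $F\ne0$.

\subsection*{The eigenvalues}
We check that $F$ belongs to the similitude theta lift of $\pi_0$. Put $m(t)=\diag(1,1,t,t)$. For $\lambda(g)=\lambda(h)=t$ the extended Weil representation is
\begin{equation}\label{extended}
\omega(g,h)\phi=|t|^{-2}\omega(gm(t)^{-1})(\phi\circ h^{-1}).
\end{equation}
Write $h_\infty^{-1}f(h_f)=\sum_lf_l(h)P_l$. If $g\in\GSp(4,\A)$ and $\lambda(g)=\lambda(h)$ for some $h\in H(\A)$, put
$$
\vartheta(g)=\sum_l\int_{\SO(X)(\Q)\backslash\SO(X)(\A)}\ \sum_{x,y\in X}\omega(g,ah)(\phi_{P_l}\otimes\varphi)(x,y)\,f_l(ah)\,da .
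$$
As usual, extend $\vartheta$ by left invariance under $\GSp(4,\Q)$ and then by zero. By Proposition \ref{invariance}, the function
$$
\Phi(g)=\sum_{t\in\widehat\Z^\times/\lambda(U)}\vartheta(gm(t))
$$
is invariant under every $\Gp(p^{\val_p(N)})$.

Let $g\in\SSp(4,\R)$. The term indexed by $t$ vanishes unless $t$ is the class of $\lambda(h_i)/\nu_i$ for some $i$. In that case we translate on the left by the rational element $m(\nu_i)$ and take $h=(\nu_i^{1/2},h_i)$. By \eqref{extended} and \eqref{genus}, the term equals $\Phi_i(g)$ times the volume of $\SO(X)(\R)\times U^1$. Thus $\Phi$ is a positive multiple of the adelic form attached to $F$.

The cusp form $\Phi$ generates a direct sum of irreducible representations with trivial central character. At each $p$, each summand is a theta lift of $\pi_{0,p}$ and has a paramodular vector of level $\val_p(N)$. By (A), it is the generic member of the packet, and this vector is its newform. This proves (i).

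\subsection*{The converse}
Property (a) of $F$ follows from (i). Property (b) follows from (B), because the twisted degree five $L$-function is $\zeta^S(s)L^S(s,\As\,\pi_0)$.

Conversely, let $F'$ be a new eigenform as in (iii), of weight $\det^k\otimes\mathrm{Sym}^j$, and let $S$ contain the primes dividing $d$ or its level. By Schmidt \cite{Sc1,Sc2}, it is of general type or of Saito--Kurokawa type. In the second case its Satake parameters are $\alpha^{\pm1},p^{\pm1/2}$ with $p^{-1/2}<|\alpha|<p^{1/2}$. Their sum is non-zero, contrary to (a). So $F'$ has a cuspidal transfer $\Pi$ to $\GL(4)$, and $L^S(s,\Pi,\Lambda^2)$ has a pole at $s=1$.

A multiset $\{\alpha^{\pm1},\beta^{\pm1}\}$ with sum zero is stable under multiplication by $-1$. Hence (a) and strong multiplicity one give $\Pi\cong\Pi\otimes\chi$. By \cite[Chapter 3]{AC}, $\Pi$ is induced from a cuspidal representation $\pi_0\not\cong\pi_0^\sigma$ of $\GL(2,\A_E)$, unique up to conjugation. Its archimedean components are the discrete series of weights $2k+j-2$ and $j+2$. If $\eta$ is its central character, then
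$$
L^S(s,\Pi,\Lambda^2)=L^S(s,\eta)L^S(s,\As\,\pi_0\otimes\chi),\qquad
L^S(s,\Pi,\Lambda^2\otimes\chi)=L^S(s,\eta)L^S(s,\As\,\pi_0).
$$

Suppose that $\eta\ne1$. Then $L^S(s,\As\,\pi_0\otimes\chi)$ has a pole at $s=1$. If $k\ge3$, the two weights differ, so $\pi_0^\sigma\not\cong\pi_0^\vee$, and this contradicts (B). If $k=2$, then (b) shows that $L^S(s,\As\,\pi_0)$ also has a pole. This gives a double pole in (B), again a contradiction.

Thus $\eta=1$, and (i) applies to $\pi_0$. The resulting newform $F$ has the same eigenvalues as $F'$ at almost all primes. By strong multiplicity one for paramodular newforms of general type \cite{Sc1}, they are proportional, and we rescale $f$ to make them equal. \qed

\section{Local Results}

In this section and the next we use the local data of section 2 over an arbitrary $K$. Let $\psi$ be a character of $K$ with conductor $\OF$, and put $(x,y)=Q(x+y)-Q(x)-Q(y)$. Give $\OF$, $\OO$ and $L$ volume one.

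Suppose that $\cE/K$ is ramified. The norm preserves normalized absolute values and carries Haar measure on $\cE^\times$ to Haar measure on $\ker\chi$. Consequently, for integrable $G$,
\begin{equation}\label{push}
\int_\OO G(\Norm z)\,dz=\int_\OF G(t)(1+\chi(t))\,dt .
\end{equation}
This identity lets us treat tame and wild ramification together.

\begin{lemma}\label{sl2}
The function $\epsilon$ and its Fourier transform $\hat\epsilon$ with respect to $\psi((x,y))$ are supported in $\{x:Q(x)\in\OF\}$.
\end{lemma}

\begin{proof}
The statement about $\epsilon$ is part of its definition. If $\cE$ is split or unramified, then $L$ is self-dual, and the statement about $\hat\epsilon$ follows. Let $\cE$ be ramified, with prime ideal $\mathfrak P$ and different $\mathfrak d$, so that $\mathfrak d^2=\delta\OO$. Since $\epsilon$ depends only on $\delta\OF$, we may assume that $u=1$.

The dual lattice $L^\sharp$ of $L$ is defined by $a,c\in\delta\OF$ and $b\in\mathfrak d$. Let $v$ run over the columns $(1,z)$ with $z\in\OO/\mathfrak d$ and $(z,1)$ with $z\in\mathfrak P/\mathfrak d$. These represent $\mathbb P^1(\OO/\mathfrak d)$. We claim that
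$$
\epsilon=\sum_v\ \sum_{t\in(\OF/\delta\OF)^\times}\chi(t)\,1_{tvv^*+L^\sharp}.
$$
The trace and the norm map $\mathfrak d$ into $\delta\OF$. Hence these cosets are well defined, and the determinant lies in $\delta\OF$ on them. They are disjoint, and $\epsilon=\chi(t)$ on each. If $\epsilon(x)\ne0$ and $a$ is a unit, then $x\in avv^*+L^\sharp$ with $v=(1,\bar b/a)$. If $a$ is not a unit, then $x\in cvv^*+L^\sharp$ with $v=(b/c,1)$. This proves the claim.

It follows that $\hat\epsilon$ is supported in $L$. Let $y\in L$ have adjugate $y'$, so that $(vv^*,y)=\delta^{-1}v^*y'v$. The Gauss sum $\sum_t\chi(t)\psi(t\delta^{-1}v^*y'v)$ vanishes unless $v^*y'v$ is a unit. In particular it vanishes for imprimitive $v\in\OO^2$. For primitive $v$ it depends only on the image of $v$ in $\mathbb P^1(\OO/\mathfrak d)$. Therefore $\hat\epsilon(y)$ is a constant multiple of
\begin{equation}\label{ft}
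\int_{\OF^\times}\chi(t)\int_{\OO^2}\psi(t\delta^{-1}v^*y'v)\,dv\,dt .
\end{equation}

This is zero if $y'$ represents no unit. Otherwise a change of basis in $\OO^2$ makes $y'=\diag(a,c)$ with $a\in\OF^\times$. The inner integral is then $I(ta/\delta)I(tc/\delta)$, where $I(\alpha)=\int_\OO\psi(\alpha\Norm z)\,dz$. For $\alpha\notin\OF$, \eqref{push} gives $I(\alpha)=\int_\OF\chi(r)\psi(\alpha r)\,dr$, so $I(t\alpha)=\chi(t)I(\alpha)$ for units $t$. If $Q(y)\notin\OF$, then neither $a/\delta$ nor $c/\delta$ lies in $\OF$. The inner integral is then independent of $t$, and \eqref{ft} vanishes.
\end{proof}

\begin{proposition}\label{invariance}
Let $\p^n=\delta^2\Norm(\n)$. Then $\omega(g,h)\varphi=\varphi$ for all $g\in\Gp(\p^n)$ and $h\in U$ with $\lambda(g)=\lambda(h)$.
\end{proposition}

\begin{proof}
By \eqref{extended} and the $U$-invariance of $\varphi$, we may assume that $\lambda(g)=1$ and $h=1$. In the Weil representation of $\SL(2,K)$ on $\mathcal S(\cX)$, the element $\mat1b{}1$ multiplies a function by $\psi(bQ)$, and $\mat1{}c1$ multiplies its Fourier transform by $\psi(-cQ)$. By Lemma \ref{sl2}, $\epsilon$ is fixed by $\SL(2,\OF)$.

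The multiplier of $\delta w$ generates $\p^n$. Hence $\epsilon\circ(\delta w)^{-1}$ is supported where $Q\in\p^n$, and its Fourier transform is supported where $Q\in\p^{-n}$. This function is therefore fixed by $\SL(2,K)\cap\mat{\OF}{\p^{-n}}{\p^n}{\OF}$. So $\varphi$ is fixed by the intersection of $\Gp(\p^n)$ with the subgroup $\SL(2,K)\times\SL(2,K)$ acting on the coordinates $(1,3)$ and $(2,4)$.

The unipotent element with entry $b\in\OF$ in positions $(1,4)$ and $(2,3)$ multiplies $\varphi$ by $\psi(b(x,y))$. On the support of $\varphi$ we have $x\in L$ and $y\in\delta L$, so this factor is $1$. Conjugating by the Weyl elements of the two copies of $\SL(2)$, we obtain invariance under the intersections of $\Gp(\p^n)$ with all four short root groups. The subgroups considered generate $\Gp(\p^n)\cap\SSp(4,K)$, by the Iwahori factorization of the Klingen congruence subgroup and \cite[Lemma 3.3.1]{RS}.
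\end{proof}

For each field factor of $\cE$ consider the Bruhat--Tits tree of $\PGL(2)$, with standard vertex $o$. The group $\GSO(\cX)$ acts on these trees. For $a\in\SO(\cX)$ put $\beta(a)=\langle\epsilon\circ a^{-1},\epsilon\rangle/\|\epsilon\|^2$.

\begin{lemma}\label{coefficient}
Let $a\in\SO(\cX)$.
\begin{enumerate}
\item If $\cE$ is an unramified field and $a$ moves $o$ a distance $m$, then $\beta(a)=q^{-m}$.
\item If $\cE$ is split and $a$ moves the two standard vertices by distances $m$ and $r$, then $m\equiv r\pmod2$ and $\beta(a)=q^{-\max(m,r)}$.
\item If $\cE$ is ramified, then $\|\epsilon\|^2=|\delta|(1-q^{-2})$, and $\beta(a)=0$ unless $a$ fixes $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=[t,g]$ with $t^2=\Norm(\det g)$. By \eqref{epsinv} and the Cartan decomposition we may take $g$ diagonal. In (i) and (ii) we have $\beta(a)=\vol(L\cap aL)$. In (i), $a$ scales the two diagonal entries by elements of valuations $\pm m$, and the other entry by a unit. In (ii), $\cX\cong\mathrm M(2,K)$, and $a$ scales the four entries by elements of valuations $\pm(m+r)/2$ and $\pm(m-r)/2$. Both formulas follow.

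Let $\cE$ be ramified, and denote the diagonal entries of $x$ by $x_1,x_2$. The part of the support of $\epsilon$ where $x_1$ is a unit has volume $(1-q^{-1})|\delta|$. On the rest, $x_2$ is a unit and $b\in\mathfrak P$, and the volume is $q^{-1}(1-q^{-1})|\delta|$. This gives $\|\epsilon\|^2$.

The distance from $o$ to $ao$ is even, say $2m$, because $\Norm(\det g)$ is a square. Let $m\ge1$, and let $\varpi$ be a uniformizer of $\cE$. Up to the sign of $\beta(a)$, we may take $a=[1,\diag(\varpi^m,\varpi^{-m})]$. Then $\epsilon(x)\epsilon(a^{-1}x)\ne0$ exactly when
$$
x_1\in\Norm(\varpi)^m\OF^\times,\qquad x_2\in\OF^\times,\qquad b\in\OO,\qquad x_1x_2-\Norm b\in\delta\OF,
$$
and in that case the product is $\chi(x_1x_2)$. By \eqref{push}, $\beta(a)$ is a multiple of
$$
\int_{\Norm(\varpi)^m\OF^\times}\chi(r)\int_{r+\delta\OF}(1+\chi(t))\,dt\,dr .
$$
Since $r\in\p$, the set $r+\delta\OF$ is stable under the group of units congruent to $1$ modulo $\delta\p^{-1}$. The character $\chi$ is non-trivial on this group. Hence the inner integral equals $|\delta|$, and the outer integral vanishes.
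\end{proof}

\section{Calculation of the local inner products}

Let $\tau$ be an irreducible, unitary, generic representation of $\PGL(2,\cE)$ of level $\n$, and let $v$ be a newvector of length one. Write $L(s,\tau)=\sum_{\mathfrak a}c(\mathfrak a)[\OO:\mathfrak a]^{-s}$. We evaluate
\begin{equation}\label{Zdef}
Z=\sum_{a\in\SO(\cX)/U^1}\xi(a)\langle\tau(a)v,v\rangle,\qquad
\xi(a)=\frac{\langle\varphi\circ a^{-1},\varphi\rangle}{\langle\varphi,\varphi\rangle}=\beta(a)\beta(w^{-1}aw).
\end{equation}

We first work with one field factor of $\cE$. Let $\mathfrak P$ be its prime ideal, $q_1$ the order of its residue field, and $\mathfrak P^n$ the level of the corresponding factor of $\tau$. Let $P_0$ be the path from $o$ to $o'=wo$; all paths are oriented and have no backtracking. The group $\PGL(2)$ acts transitively on the paths of length $n$, and the stabilizer of $P_0$ is the image of $\Gamma_0(\mathfrak P^n)$. So we may define $v(gP_0)=\tau(g)v$. If $n\ge1$, these vectors satisfy the following relation.

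\smallskip
(H) \emph{The sum of $v(P)$ over all extensions $P$, at a given end, of a given path of length $n-1$ is zero.}
\smallskip

\noindent Indeed, the sum is fixed by a conjugate of $\Gamma_0(\mathfrak P^{n-1})$.

Say that $P$ has type $(m,m')$ if it starts at distance $m$ from $o$ and ends at distance $m'$ from $o'$. Let $C(m,m')$ be the sum of $\langle v(P),v\rangle$ over the paths of length $n$ of this type. For a function $G$ on $\Z_{\ge0}$ put $\partial_iG=G(i)-G(i+2)$. For a function $A$ on $\Z_{\ge0}^2$ put
$$
\Delta_iA=\begin{cases}A(i,i)-A(i+2,i+2)&\text{if }n=0,\\ A(i,i)-A(i,i+2)-A(i+2,i)+A(i+2,i+2)&\text{if }n\ge1.\end{cases}
$$
Thus $\Delta_i$ applies $\partial_i$ along the diagonal if $n=0$, and in each variable if $n\ge1$.

\begin{lemma}\label{tree}
Put $a_i=q_1^{i/2}c(\mathfrak P^i)$. For every finitely supported $A$,
$$
\sum_{m,m'}C(m,m')A(m,m')=\sum_{i\ge0}a_i\,\Delta_iA .
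$$
\end{lemma}

\begin{proof}
Let $n=0$. The Hecke operator of index $\mathfrak P^m$ has eigenvalue $a_m$ and sums over the vertices at distances $m,m-2,\dots$ from $o$. Hence $C(m,m)=a_m-a_{m-2}$, with $a_{-1}=a_{-2}=0$. This is the assertion.

Let $n=1$. Then $a_i=\kappa^i$ with $\kappa=\pm1$, and the Atkin--Lehner eigenvalue is $-\kappa$. So reversing an edge $P$ multiplies $v(P)$ by $-\kappa$. Consider the vertices at distance $i$ from $o$ that are nearer to $o$ than to $o'$. Let $v_i$ be the sum of $v(P)$ over the edges that leave these vertices in the direction of $o'$. Then $v_0=v$. Relation (H) for the edges ending at the same vertices gives $v_{i+1}-\kappa v_i=0$, so $v_i=\kappa^iv$.

The edges in $v_i$ have type $(i,i)$. Their reverses have type $(i-1,i+1)$ if $i\ge1$, and type $(1,1)$ if $i=0$. The edges beyond $o'$ give the symmetric contributions for $i\ge1$. Therefore the non-zero values of $C$ are
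$$
C(0,0)=1,\quad C(1,1)=\kappa,\quad C(i,i)=2\kappa^i\ \ (i\ge2),\quad C(i,i+2)=C(i+2,i)=-\kappa^i\ \ (i\ge0).
$$
These are the coefficients of $\sum_i\kappa^i\Delta_i$.

Let $n\ge2$, so that $a_i=0$ for $i\ge1$. Fix the interior vertices $x_1,\dots,x_{n-1}$ of a path. For neighbors $x$ of $x_1$ and $y$ of $x_{n-1}$, put $M(x,y)=\langle v(P),v\rangle$ if $P=(x,x_1,\dots,x_{n-1},y)$ is a path, and $M(x,y)=0$ otherwise. By (H), all row sums and column sums of $M$ vanish.

The distance from $x$ to $o$ is the same for all $x$, except for the neighbor $x^*$ in the direction of $o$, which exists when $x_1\ne o$. The same holds for $y$ and $o'$, with an exceptional neighbor $y^*$. Hence the paths with this interior contribute nothing unless $x^*$ and $y^*$ both exist, and then they contribute $M(x^*,y^*)$ times a mixed second difference of $A$.

If $M(x^*,y^*)\ne0$, then the walk from $o$ through $x^*,x_1,\dots,x_{n-1},y^*$ to $o'$ has no backtracking. It is therefore $P_0$, and $x^*=o$, $y^*=o'$. So only the interior of $P_0$ contributes, and its contribution is $\Delta_0A$.
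\end{proof}

\begin{proposition}\label{localZ}
The sum \eqref{Zdef} converges absolutely and is non-zero. With $D_\p=\sum_{i\ge0}c(\p^i\OO)q^{-i}$, its value is
$$
Z=\begin{cases}1&\text{if $\cE$ is ramified,}\\ (1-q^{-2})^2D_\p&\text{if $\cE$ is split or unramified and $\n\ne\OO$,}\\ (1-q^{-4})D_\p&\text{if $\cE$ is split or unramified and $\n=\OO$.}\end{cases}
$$
\end{proposition}

\begin{proof}
The stabilizer in $\GSO(\cX)$ of the path $P_0$, or of the pair of such paths when $\cE$ is split, is $K^\times U$. Its intersection with $\SO(\cX)$ is $U^1$. If $\cE$ is ramified, Lemma \ref{coefficient} shows that $\xi(a)=0$ unless $a$ fixes both $o$ and $o'$. Hence $Z=1$.

Otherwise $\lambda(U)=\OF^\times$, so $gP_0$ lies in the $\SO(\cX)$-orbit of $P_0$ exactly when $\Norm(\det g)$ has even valuation. If $\cE$ is a field, $\SO(\cX)/U^1$ is thus the set of all paths of length $n$, and $\xi=q^{-m-m'}$ on paths of type $(m,m')$. If $\cE$ is split, put
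$$
\Xi(m,r)=\begin{cases}q^{-\max(m,r)}&\text{if }m\equiv r\pmod2,\\0&\text{otherwise.}\end{cases}
$$
Then \eqref{Zdef} is the sum over all pairs of paths, with weight $\Xi(m,r)\Xi(m',r')$ on pairs of types $(m,m')$ and $(r,r')$.

On each tree $m-m'$ is bounded, and there are $O(q_1^m)$ paths with a given $m$. Since $\tau$ is unitary and generic, there is $\eta>0$ such that $\langle v(P),v\rangle=O(q_1^{-\eta m})$ and $a_i=O(q_1^{(1-\eta)i})$. The weight is $O(q_1^{-m})$ in the field case and $O(q^{-m-r})$ in the split case. So \eqref{Zdef} and the sums below converge absolutely, and Lemma \ref{tree} applies to these weights.

If $\cE$ is a field, then $q_1=q^2$ and $a_i=q^ic(\p^i\OO)$. The value of $\Delta_i(q^{-m-m'})$ is $q^{-2i}(1-q^{-4})$ if $n=0$, and $q^{-2i}(1-q^{-2})^2$ if $n\ge1$. This gives the formula.

Let $\cE$ be split, and denote the coefficients for the second tree by $a'_l$. Let $G_i$ be the characteristic function of $\{r:r\le i,\ r\equiv i\pmod2\}$. Then
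$$
\partial_i\,\Xi(\cdot,r)=q^{-i}(1-q^{-2})G_i(r),\qquad \partial_i\,\Xi(\cdot,r)^2=q^{-2i}(1-q^{-4})G_i(r),
$$
and $\partial_lG_i$ is $1$ if $l=i$ and $0$ otherwise.

If $\n\ne\OO$, number the trees so that the first has $n\ge1$. Applying $\Delta_i$ in $(m,m')$ to the weight gives $q^{-2i}(1-q^{-2})^2G_i(r)G_i(r')$. Applying either form of $\Delta_l$ in $(r,r')$ then gives $q^{-2i}(1-q^{-2})^2$ if $l=i$, and zero otherwise. If $\n=\OO$, the second identity gives the same result with $1-q^{-4}$ in place of $(1-q^{-2})^2$. Since $a_ia_i'=q^ic(\p^i\OO)$, the formula follows.

Finally, if $\cE$ is split and $\n=\OO$, then $D_\p$ is $1-q^{-2}$ times a Rankin--Selberg Euler factor at $s=1$. In the other cases it is the value of the reciprocal of a polynomial. So $D_\p\ne0$.
\end{proof}

\end{document}
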